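\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[A Short Proof of Boundary Approximation]{A Short Proof of the Boundary Approximation Theorem for Sticky Jump-Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Skorokhod map; Switch problem; Sticky reflection; Jump reflection; Time change}
\subjclass[2020]{Primary: 60F17; Secondary: 60J50, 60K25}

\begin{abstract}
Many queueing and storage models follow one input above zero and another input below zero. Pilipenko and Sarantsev showed that such switching paths converge to a reflected path, which may be delayed at zero and may leave zero by jumps. We give a short proof of their theorem directly from the definition of Skorokhod convergence. Instantaneous and delayed reflection follow from a single computation. In the absorbing case, the original statement lacks a hypothesis. We give a counterexample and determine exactly when the stated convergence holds.
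\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Consider a reservoir which drains at constant speed and receives random deliveries at Poisson times. When inflow and outflow nearly balance, its rescaled content is close to a reflected Brownian motion; see \cite{Whitt}. If an empty reservoir is supplied by a different rule, other limits appear:
\begin{itemize}
\item a long wait for the next delivery makes the boundary sticky;
\item a much longer wait makes it absorbing;
\item heavy-tailed deliveries make the limit leave zero by jumps.
\end{itemize}

These boundary conditions go back to Feller \cite{Feller} and Wentzell \cite{Wentzell}, and the corresponding paths to It\^o and McKean \cite{IM}. Sticky limits of storage processes were obtained in \cite{HL}, and limits of random walks with jump exit in \cite{PP, IPP}. For recent work, see \cite{LW} and the survey \cite{P26}.

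Pilipenko and Sarantsev \cite[Theorem 1]{PS} cover all these behaviors with one deterministic theorem. In their \emph{switch problem}, a path copies the increments of an input $x$ until it falls to $-\delta$ or lower. It then copies those of a regulator $F$ until it is back in $[0,\infty)$, and the cycle repeats. The theorem identifies the limit as $\delta\to0$, while $x$, $F$ and the speed of the regulator vary as well.

The proof in \cite{PS}, which is the only one we know in this generality, has two parts. First, it compares the regulator with the running minimum of the input, by case analysis and induction over the switching times. It removes the error terms with two further lemmas, and finds the limits of the occupation times by the Arzel\`a--Ascoli theorem. Second, it deduces convergence of paths from a composition theorem in \cite{Whitt}, a sequential criterion in \cite{EK}, and a lemma on sums. Zero delay is treated separately.

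In this article, we begin by moving the time changes from the definition of Skorokhod convergence into the two occupation times. From then on, only the limiting input and the limiting regulator appear. A three-line observation traps one occupation time between two explicit functions of the other; see \eqref{eq:key}. This estimate gives the limits of both, for zero and positive delay alike, and it also shows when each jump occurs. Aligning finitely many large jumps finishes the proof. We need no induction, no compactness in function spaces, and none of the auxiliary results just listed.

Several ingredients are not ours. The plan of bounding the regulator on both sides by the running minimum, the equation for the limiting occupation times, and the use of growth points to exclude common jumps come from \cite{PS}. A discrete form of the comparison is in \cite[Section 3]{IPP}. Passing a time change to the inner function of a composition, and aligning large jumps piecewise linearly, are standard devices; compare \cite{Whitt80} and \cite[Section 12]{Billingsley}. Our contribution is the form of the comparison in Lemma~\ref{lemma:est}, which is unchanged by reparametrization, and the resulting short argument. We also correct the statement of the absorbing case; see Remark~\ref{rmk:compare}.

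\subsection{Notation}
We write $\R_+=[0,\infty)$, $a_\pm=\max(\pm a,0)$ and $\inf\varnothing=\infty$. The space $\cD$ consists of the right-continuous functions $f:\R_+\to\R$ with left limits. Such a function \emph{jumps at} $p>0$ if $\Delta f(p):=f(p)-f(p-)\ne0$. Let $\Lambda$ be the set of increasing homeomorphisms of $\R_+$. Convergence $f_n\to f$ in $\cD$ is in the $J_1$ sense: there are $\lambda_n\in\Lambda$ with
\begin{equation}\label{eq:J1}
\sup_{t\ge0}|\lambda_n(t)-t|\to0,\qquad f_n\circ\lambda_n\to f\ \text{ locally uniformly};
\end{equation}
see \cite[Theorem 16.1]{Billingsley}. A \emph{clock} is a continuous non-decreasing function $c:\R_+\to\R_+$ with $c(0)=0$. Its hitting time of a level $p>0$ is $H_c(p):=\inf\{t\mid c(t)\ge p\}\in(0,\infty]$. Thus $c(t)\ge p$ if and only if $t\ge H_c(p)$, and $c(H_c(p))=p$ when $H_c(p)$ is finite.

\subsection{Organization of this article}
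Section 2 recalls the types of reflection. Section 3 contains the definitions and Theorem~\ref{thm:main}. Section 4 examines the extra condition in the absorbing case. We prove the theorem in Section 5, and the three lemmas in the Appendix.

\section{Background: Reflection, Jump Exit and Delay}

Take $x\in\cD$ with $x(0)\ge0$ and without negative jumps. Then
\begin{equation}\label{eq:m}
m(t):=\sup_{0\le s\le t}x(s)_-
\end{equation}
is a clock. It is the least non-decreasing, non-negative push that keeps $x$ in $\R_+$, and $x+m$ is the reflection introduced by Skorokhod \cite{Skorokhod}.

For jump exit, the push must take its values in the range of an increasing function $F$. When $m$ arrives at a gap in this range, the push crosses the whole gap at once and throws the path away from zero. With a Brownian motion $x$ and a subordinator $F$, this construction appears in \cite[Chapter II]{Blumenthal}. The deterministic problem is due to Pilipenko \cite{P12}.

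For delay, each unit by which the argument of $F$ advances costs $\varrho$ units of real time. Reflection is instantaneous if $\varrho=0$, while $\varrho=\infty$ corresponds to absorption.

\section{Definitions and the Main Result}

\subsection{Jump reflection and delay}
Let $x$ and $m$ be as in Section 2. Let $F\in\cD$ be strictly increasing, with $F(0)=0$ and $F(\infty)=\infty$. For $z\in\R$, put $F^{-1}(z):=\inf\{q\ge0\mid F(q)>z\}$. This function is non-decreasing and satisfies $F^{-1}(F(q))=q$. In particular, it maps onto $\R_+$, so it is continuous. Directly from its definition,
\begin{equation}\label{eq:inverse}
F^{-1}(z)\ge q\iff z\ge F(q-),\qquad q>0.
\end{equation}

\begin{defn}
A pair $y,l\in\cD$ solves the \emph{generalized Skorokhod problem} for $(x,F)$ if $l$ is non-decreasing, $l(0)=0$, $y=x+F(l)\ge0$, and $\int_0^\infty\ind_{\{y(s)>0\}}\,\mathrm dl(s)=0$. We then write $y=\cS(x,F)$.
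\end{defn}

The next formula is known \cite{P12, PS} and serves only to name the limit. We reprove it in the Appendix to keep the article self-contained.

\begin{lemma}\label{lemma:formula}
This problem has exactly one solution, given by $l=F^{-1}(m)$.
\end{lemma}

For $\varrho\in[0,\infty)$, let $\Theta_\varrho(t):=t+\varrho\,l(t)$; this function is called $A_\varrho$ in \cite{PS}. Since $l$ is a clock, $\Theta_\varrho\in\Lambda$ and $\Theta_\varrho^{-1}$ is $1$-Lipschitz. The \emph{delayed jump-reflection} is $\cS(x,F)\circ\Theta_\varrho^{-1}$.

\subsection{The switch problem}
Here $x$ may have negative jumps, and $F$ need not be monotone.

\begin{defn}\label{defn:switch}
Let $\delta\ge0$ and $x,F\in\cD$, with $x(0)\ge0$ and $F(0)=0$. A function $y$ solves the \emph{switch problem} for $(x,F)$ with gap $\delta$ if $\R_+$ can be split into two Borel sets $A$ and $B$ so that
\[
y=x(T_A)+F(T_B),\qquad y\ge-\delta\ \text{ on }A,\qquad y\le0\ \text{ on }B.
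\]
Here $T_A(t)$ and $T_B(t)$ are the Lebesgue measures of $A\cap[0,t]$ and $B\cap[0,t]$.
\end{defn}

For $\delta>0$, the path $\cG_\delta(x,F)$ of \cite{PS} starts in regime $A$, passes to $B$ as soon as $y\le-\delta$, and returns to $A$ as soon as $y\ge0$. It therefore satisfies Definition~\ref{defn:switch}. So does $\cG_0(x,F)$ whenever it is defined, whichever regime is used at $y=0$. We never need uniqueness.

\subsection{Main result}
Call $t$ a \emph{growth point} of a non-decreasing function $f$ if $f(s)\ne f(t)$ for all $s\ne t$.

\begin{thm}\label{thm:main}
Let $x_n,F_n\in\cD$ for $n\ge0$, and define $m_0$ from $x_0$ by \eqref{eq:m}. Let $0\le\delta_n\to0$ and $0<\varrho_n\to\varrho\in[0,\infty]$. For $n\ge1$, let $y_n$ solve the switch problem for $(x_n,F_n(\cdot/\varrho_n))$ with gap $\delta_n$ and sets $A_n,B_n$. Suppose:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x_n(0)\ge0$ and $F_n(0)=0$ for all $n\ge0$;
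\item $x_n\to x_0$ and $F_n\to F_0$, each in $\cD$;
\item $F_0$ increases strictly to infinity;
\item all jumps of $x_0$ are positive;
\item $t$ is a growth point of $m_0$ whenever $m_0(t)=F_0(q-)$ and $F_0$ jumps at $q$.
\end{enumerate}
Then the following limits hold in $\cD$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{Instantaneous reflection.} If $\varrho=0$, then $y_n\to\cS(x_0,F_0)$.
\item \textup{Delayed reflection.} If $0<\varrho<\infty$, then
\[
y_n\to\cS(x_0,F_0)\circ\Theta_\varrho^{-1},\qquad \Theta_\varrho(t)=t+\varrho F_0^{-1}(m_0(t)).
\]
\item \textup{Absorption.} Let $\varrho=\infty$; here \textup{(c)} and \textup{(e)} may be omitted. Assume
\begin{equation}\label{eq:sigma}
\sigma:=\inf\{s\mid x_0(s)=0\}=\inf\{s\mid x_0(s)<0\}.
\end{equation}
Then $y_n\to x_0(\cdot\wedge\sigma)$ if and only if $T_{B_n}(t)\to0$ for every $t<\sigma$. This is always the case if
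\begin{equation}\label{eq:extra}
x_0(s-)>0\quad\text{for all }s\in(0,\sigma).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remk}\label{rmk:compare}
Parts (1) and (2) are those of \cite[Theorem 1]{PS}, for a somewhat wider class of switching rules. The limit in (3) is also the same, since $\cS(x_0,F_0)=x_0$ up to time $\sigma$. However, \cite{PS} asserts convergence under \eqref{eq:sigma} alone, and this is false. Part (3) gives that convergence in every instance in which it is true. Subsection~\ref{sub:counter} shows that \eqref{eq:extra} is the weakest additional condition on the limiting functions that guarantees it.
\end{remk}

\section{Examples and Applications}

This section is not used in the proof of Theorem~\ref{thm:main}.

\subsection{Absorption at a left limit}\label{sub:counter}
Let $x_0(t)=1-t$ for $t<1$ and $x_0(t)=2-t$ for $t\ge1$. Take
\[
x_n=x_0-\frac1n,\qquad F_n(t)=F_0(t)=t,\qquad \delta_n=\frac1{2n},\qquad \varrho_n=2n^2 .
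\]
Conditions (a)--(e) and \eqref{eq:sigma} hold, with $\sigma=2$. The path $y_n=\cG_{\delta_n}(x_n,F_n(\cdot/\varrho_n))$ reaches $-\delta_n$ at time $1-\delta_n$, and needs $n$ units of time to climb back to zero. Hence $y_n(t)\to(1-t)_+$ locally uniformly, whereas $x_0(t\wedge\sigma)>0$ on $[1,2)$. The step of \cite[Subsection 5.5]{PS} that fails here is the claim that $T_{A_n}(t)=t$ for $t<\sigma$ and large $n$.

The same happens for any limiting pair in part (3) with $x_0(s-)=0$ at some $s\in(0,\sigma)$. For large $n$, take $x_n=x_0-1/n$, $F_n=F_0$ and $\delta_n=1/(2n)$. Choose $\varrho_n\ge n$ so large that $F_0<\delta_n$ on $[0,n/\varrho_n]$. Then $y_n$ enters regime $B$ before time $s$ and stays negative for at least $n$ units of time, although $x_0>0$ on $[s,\sigma)$.

\subsection{Continuous inputs and L\'evy processes}
For continuous $x_0$, condition \eqref{eq:extra} follows from \eqref{eq:sigma}. For a L\'evy process $x_0$, it follows almost surely. Indeed, the stopping times $\theta_k=\inf\{t\mid x_0(t)<1/k\}$ increase to some $\theta$. By quasi-left-continuity \cite[Chapter I]{Bertoin}, almost surely on $\{\theta<\infty\}$ we have $x_0(\theta)=\lim x_0(\theta_k)\le0$. Thus $\sigma\le\theta$. Each $s\in(0,\sigma)$ is then smaller than some $\theta_k$, so $x_0(s-)\ge1/k$. The correction therefore does not affect the applications in \cite[Section 4]{PS}.

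\section{Proof of the Main Result}

We state two lemmas, whose proofs are in the Appendix. We then make a reduction common to all values of $\varrho$, and treat $\varrho<\infty$ and $\varrho=\infty$ in turn.

\subsection{Estimates for the switch problem}
The first lemma says that every value of $x$ already used was read while $y\ge-\delta$, and every value of $F$ already used was read while $y\le0$.

\begin{lemma}\label{lemma:est}
In the setting of Definition~\ref{defn:switch}, for all $t,p,q\ge0$,
\begin{align*}
p<T_A(t)&\implies x(p)+\sup_{[0,T_B(t)]}F\ge-\delta,\\
q<T_B(t)&\implies F(q)+\inf_{[0,T_A(t)]}x\le0.
\end{align*}
\end{lemma}

\subsection{Preliminary results}
The second lemma concerns two fixed functions read along converging clocks. Their sum converges if each jump is reached on time and no two jumps coincide.

\begin{lemma}\label{lemma:match}
Let $x,F,y_n\in\cD$, and let $u_n,v_n,u,v$ be clocks. Suppose that $u_n\to u$, $v_n\to v$ and $y_n-x(u_n)-F(v_n)\to0$ locally uniformly, and that:
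\begin{enumerate}[label=\textup{(\roman*)}]
\item if $x$ jumps at $p$ and $t>H_u(p)$, then $u_n(t)\ge p$ for large $n$;
\item if $F$ jumps at $q$ and $t>H_v(q)$, then $v_n(t)\ge q$ for large $n$;
\item if $F$ jumps at $q$ and $H_v(q)<\infty$, then $x$ is continuous at $u(H_v(q))$.
\end{enumerate}
Then $y_n\to x(u)+F(v)$ in $\cD$.
\end{lemma}

\subsection{Reduction to the limiting input and regulator}
From now on, write $x,F,m$ for $x_0,F_0,m_0$. By (b), there are $\lambda_n,\mu_n\in\Lambda$, tending uniformly to the identity, such that $\tilde x_n:=x_n\circ\lambda_n\to x$ and $\tilde F_n:=F_n\circ\mu_n\to F$ locally uniformly. Define the clocks
\[
u_n:=\lambda_n^{-1}(T_{A_n}),\qquad v_n:=\mu_n^{-1}(T_{B_n}/\varrho_n).
\]
Then
\begin{equation}\label{eq:clocks}
y_n=\tilde x_n(u_n)+\tilde F_n(v_n),\qquad \lambda_n(u_n(t))+\varrho_n\mu_n(v_n(t))=t.
\end{equation}
Applying Lemma~\ref{lemma:est} at the points $\lambda_n(p)$ and $\varrho_n\mu_n(q)$, we see that its two implications hold with $\tilde x_n,\tilde F_n,u_n,v_n,\delta_n$ in place of $x,F,T_A,T_B,\delta$.

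Fix $T>0$. For large $n$ we have $u_n(T)\le T+1$. The sequence $v_n(T)$ is bounded too. If $\varrho=\infty$, it tends to zero. Otherwise, use (c) to pick $q$ with $F(q)>m(T+1)$. For large $n$ we have $\tilde F_n(q)+\inf_{[0,T+1]}\tilde x_n>0$, so the second implication forces $v_n(T)\le q$.

Up to time $T$, both clocks thus stay in a fixed interval $[0,K]$. Replacing $\tilde x_n,\tilde F_n,\delta_n$ by $x,F,0$ costs at most
\[
\ve_n:=\delta_n+\sup_{[0,K]}|\tilde x_n-x|+\sup_{[0,K]}|\tilde F_n-F|\to0.
\]
Hence $|y_n-x(u_n)-F(v_n)|\le\ve_n$ on $[0,T]$, and for $t\le T$,
\begin{align}
p<u_n(t)&\implies x(p)+\sup_{[0,v_n(t)]}F\ge-\ve_n,\label{eq:A}\\
q<v_n(t)&\implies F(q)+\inf_{[0,u_n(t)]}x\le\ve_n.\label{eq:B}
\end{align}
Since $T$ is arbitrary, it remains to find the limits of the clocks and to check (i)--(iii).

\subsection{Proof of Theorem~\ref{thm:main} for $\varrho\in[0,\infty)$}
\emph{Step 1: the clocks.} Since $F$ is increasing and $m$ is continuous, \eqref{eq:A} gives $m(u_n)-\ve_n\le F(v_n)$. By \eqref{eq:B}, $F(q)\le m(u_n)+\ve_n$ for every $q<v_n$. Apply $F^{-1}$ to both inequalities:
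\begin{equation}\label{eq:key}
F^{-1}\big(m(u_n)-\ve_n\big)\le v_n\le F^{-1}\big(m(u_n)+\ve_n\big)\quad\text{on }[0,T].
\end{equation}
The function $F^{-1}$ is uniformly continuous on bounded sets. So $v_n=l(u_n)+o(1)$ uniformly on $[0,T]$, where $l=F^{-1}(m)$. The second identity in \eqref{eq:clocks} becomes
\[
t=u_n(t)+\varrho\,l(u_n(t))+o(1)=\Theta_\varrho(u_n(t))+o(1).
\]
As $\Theta_\varrho^{-1}$ is Lipschitz, we get locally uniform convergence
\[
u_n\to u:=\Theta_\varrho^{-1},\qquad v_n\to v:=l(u).
\]

\emph{Step 2: the jumps.} Condition (i) holds because $u$ is strictly increasing. Let $F$ jump at $q$, with $t_0:=H_v(q)<\infty$, and put $s:=u(t_0)$. By \eqref{eq:inverse}, $t_0$ is the time at which the clock $m(u)$ hits $F(q-)$. Thus $m(s)=F(q-)$, and $s$ is a growth point of $m$ by (e).

For $t>t_0$, it follows that $m(u_n(t))-\ve_n\to m(u(t))>F(q-)$. By \eqref{eq:key} and \eqref{eq:inverse}, $v_n(t)\ge q$ for large $n$. This is (ii).

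It also follows that $x$ takes values below $-m(s)$ arbitrarily soon after $s$. Therefore $x(s)\le-m(s)\le x(s-)$, and $x$ is continuous at $s$ by (d). This is (iii).

Lemma~\ref{lemma:match} now yields $y_n\to x(u)+F(l(u))=\cS(x,F)\circ\Theta_\varrho^{-1}$. Since $\Theta_0$ is the identity, both (1) and (2) are proved. \qed

\subsection{Proof of Theorem~\ref{thm:main} for $\varrho=\infty$}
Here $v_n\to v:=0$ locally uniformly, so (ii) and (iii) are vacuous. By \eqref{eq:sigma}, $x>0$ on $[0,\sigma)$.

Suppose $T_{B_n}(t)\to0$, and hence $u_n(t)\to t$, for all $t<\sigma$. For any $t$ and any $p$ with $x(p)<0$, \eqref{eq:A} forces $u_n(t)\le p$ for large $n$, because $F(0+)=0$. So $\limsup u_n(t)\le\sigma$. By monotonicity, $u_n(t)\to u(t):=t\wedge\sigma$ for every $t$. The convergence is locally uniform, since the $u_n$ are monotone and $u$ is continuous. Condition (i) is clear for $p<\sigma$ and vacuous for $p>\sigma$. If $0<\sigma<\infty$, then $x(\sigma)\le0\le x(\sigma-)$, so by (d) there is no jump at $\sigma$. Lemma~\ref{lemma:match} gives $y_n\to x(\cdot\wedge\sigma)$.

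Conversely, this convergence implies $y_n(s)\to x(s)>0$, and so $\ind_{B_n}(s)\to0$, at every continuity point $s<\sigma$ of $x$. By bounded convergence, $T_{B_n}(t)\to0$ for $t<\sigma$.

Finally, assume \eqref{eq:extra} and let $t<t'<\sigma$. Then $\inf_{[0,t']}x>0$, and $u_n(t)\le t'$ for large $n$. Now \eqref{eq:B} with $q=0$ forces $v_n(t)=0$, that is, $T_{B_n}(t)=0$, for large $n$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lemma:formula}}
Let $l=F^{-1}(m)$ and $y=x+F(l)$. Right-continuity of $F$ gives $F(l)\ge m$, so $y\ge0$. If $y(t)>0$, then $-x<F(l(t))$ on some interval $[t,t+h]$. Hence $m(t+h)\le F(l(t))$ and $l(t+h)=l(t)$. The set $\{y>0\}$ is thus covered by the countably many intervals of constancy of the continuous function $l$, and is $\mathrm dl$-null.

Let $(y',l')$ be any solution. From $y'\ge0$ and monotonicity we get $F(l')\ge m$, so $l'\ge l$. Where $l'>l$, we have $y'>y\ge0$. So $\mathrm dl'$ is carried by $\{l'=l\}$. The part of this set in $[0,t]$ lies in the interval $\{s\mid l'(s)\le l(t)\}$, whose $\mathrm dl'$-measure is at most $l(t)$. Hence $l'(t)\le l(t)$. \qed

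\subsection{Proof of Lemma~\ref{lemma:est}}
Let $p<p'<T_A(t)$. While $T_A$ climbs from $p$ to $p'$, some time $s\le t$ must belong to $A$. At that time $x(T_A(s))+F(T_B(s))\ge-\delta$, with $T_A(s)\in[p,p']$ and $T_B(s)\le T_B(t)$. Let $p'\downarrow p$ and use the right-continuity of $x$. The second implication follows in the same way from $y\le0$ on $B$. \qed

\subsection{Proof of Lemma~\ref{lemma:match}}
If $x$ jumps at $p$, then $H_{u_n}(p)\to H_u(p)$ in $(0,\infty]$. Indeed, the upper bound is (i), and the lower bound holds because $u_n(t)\to u(t)<p$ for $t<H_u(p)$. Likewise, (ii) gives $H_{v_n}(q)\to H_v(q)$ if $F$ jumps at $q$.

Fix $T,\eta>0$ and $K>\max(u(T),v(T))$. Let $P$ and $Q$ be the finite sets of points in $(0,K]$ where $|\Delta x|>\eta$ and $|\Delta F|>\eta$, respectively. Consider those of the times $H_u(p)$, $p\in P$, and $H_v(q)$, $q\in Q$, which are finite. They are positive. They are distinct, by (iii) and because a clock hits different levels at different times. So for large $n$ there is $\kappa_n\in\Lambda$ which sends each of them to its counterpart $H_{u_n}(p)$ or $H_{v_n}(q)$. Take $\kappa_n$ piecewise linear with these nodes and with final slope $1$. Then $\kappa_n$ tends uniformly to the identity, and $u_n\circ\kappa_n\to u$ uniformly on $[0,T]$.

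For large $n$, all $t\le T$ and all $p\in P$, this choice gives
\[
u_n(\kappa_n(t))\ge p\iff u(t)\ge p;
\]
if $H_u(p)=\infty$, both sides are false. The large jumps therefore cancel. That is, on $[0,T]$,
\[
x(u_n\circ\kappa_n)-x(u)=g(u_n\circ\kappa_n)-g(u),\qquad g:=x-\sum_{p\in P}\Delta x(p)\ind_{[p,\infty)}.
\]
On $(0,K]$ we have $|\Delta g|\le\eta$. Hence $\limsup|g(a_n)-g(b_n)|\le\eta$ whenever $a_n,b_n\in[0,K]$ and $a_n-b_n\to0$: along a subsequence with $a_n\to a$, both $g(a_n)$ and $g(b_n)$ can accumulate only at $g(a)$ and $g(a-)$. The same reasoning applies to $F$ and $v_n$, with the same $\kappa_n$. Adding the two bounds, we obtain
\[
\limsup_{n\to\infty}\ \sup_{t\le T}\big|y_n(\kappa_n(t))-x(u(t))-F(v(t))\big|\le2\eta.
\]
Letting $T\to\infty$ and $\eta\to0$ slowly enough with $n$ gives \eqref{eq:J1}. \qed

\end{document}
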